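# The sharp $A_2$ bound for Haar shifts by summation by parts

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof that a Haar shift of complexity $n$ on $\mathbb R^d$ has norm at most $64\,n\,[w]_{A_2}$ on real $L^2(w)$. This contains the main theorem of Treil's paper *Sharp $A_2$ estimates of Haar shifts via Bellman function*, with a smaller constant that does not depend on $d$. The idea is that for positive martingales $f_k$ and $g_k$, the process $(f_kg_k)^{1/4}$ is a supermartingale whose expected decrease controls the $k$-th term of the shift. One summation by parts adds up the terms. The same argument handles paraproducts.

## 1. The theorem and its history

Let $\mathcal D$ be a dyadic lattice in $\mathbb R^d$. Write $\langle f\rangle_Q$ for the average of $f$ over $Q$, and $\operatorname{ch}_nQ$ for the dyadic subcubes of $Q$ of side $2^{-n}\ell(Q)$. For $n\ge1$ put
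$$
\Delta_Q^nf=\sum_{R\in\operatorname{ch}_nQ}\bigl(\langle f\rangle_R-\langle f\rangle_Q\bigr)\mathbf 1_R .
$$
This is an orthogonal projection in $L^2$. Following [17, Definition 2.2], a *Haar shift of complexity $n$* is an operator
$$
\mathbb S=\sum_{Q\in\mathcal D}\mathbb S_Q\Delta_Q^n,
$$
where $\mathbb S_Q$ maps $\Delta_Q^nL^2$ to itself and has a kernel bounded by $|Q|^{-1}$. The only property we use is
$$
|\langle \mathbb S_Q\Delta_Q^nf,g\rangle|
=|\langle \mathbb S_Q\Delta_Q^nf,\Delta_Q^ng\rangle|
\le |Q|^{-1}\|\Delta_Q^nf\|_1\|\Delta_Q^ng\|_1. \tag{1}
$$
Throughout, $w$ is a weight, $\sigma=w^{-1}$, and
$$
[w]=\sup_{Q\in\mathcal D}\langle w\rangle_Q\langle\sigma\rangle_Q<\infty .
$$

**Theorem.** *For all real $f\in L^2(w)$ and $g\in L^2(\sigma)$,*
$$
\sum_{Q\in\mathcal D}|Q|^{-1}\|\Delta_Q^nf\|_1\|\Delta_Q^ng\|_1
\le 64\,n\,[w]\,\|f\|_{L^2(w)}\|g\|_{L^2(\sigma)}. \tag{2}
$$
*Consequently, every Haar shift of complexity $n$ satisfies*
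$$
\|\mathbb S\|_{L^2(w)\to L^2(w)}\le 64\,n\,[w].
$$
*For complex scalars both statements hold with $128$ in place of $64$.*

The operator bound follows from (1) and (2), since $L^2(\sigma)$ is the dual of $L^2(w)$ under the unweighted pairing. These inequalities also show that the series for $\langle\mathbb Sf,g\rangle$ converges absolutely.

Treil's bound [17, Theorem 4.1] is $324\,n\,2^{2d-2}C\,[w]$. Here $C$ is the constant in Wittwer's inequality on the line,
$$
\sum_{I}|\langle f\rangle_{I_1}-\langle f\rangle_{I_2}|\,|\langle g\rangle_{I_1}-\langle g\rangle_{I_2}|\,|I|
\le C[w]\|f\|_{L^2(w)}\|g\|_{L^2(\sigma)},
$$
where $I_1,I_2$ are the halves of $I$. Taking $w=1$ and $f=g$ a Haar function shows that $C\ge4$. So the Theorem implies Treil's for every $n$ and $d$, including the numerical constant.

### Earlier proofs

The bound linear in $[w]$ is due to Wittwer [19] for Haar multipliers, to Petermichl [15] for the shift associated with the Hilbert transform, and to Lacey, Petermichl and Reguera [11] for general shifts, with exponential growth in $n$. Control of this growth is central to Hytönen's proof of the $A_2$ conjecture [6]. Hytönen, Pérez, Treil and Volberg [8] obtained quadratic growth. Linear growth was proved by Hytönen et al. [7] and by Treil [17].

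Treil's proof takes Wittwer's theorem as its input and encodes it in a Bellman function of six variables on a nonconvex domain. It then transfers the problem to the line and modifies the martingale using a plank lemma.

The simplest earlier proofs that I know use sparse domination, introduced by Lerner [12]. There are two main routes.

- Lacey's argument [10] combines a weak $(1,1)$ bound for maximal truncations with a recursive stopping time. See [14, §3] for a version for Haar shifts.
- Culiuc, Di Plinio and Ou [4] construct stopping cubes and apply the Calderón–Zygmund decomposition to both functions. They estimate the four resulting terms using the unweighted $L^2$ bound and cancellation, and then iterate.

Both routes finish with the weighted estimate for sparse operators of Cruz-Uribe, Martell and Pérez [3], which rests on Doob's maximal inequality.

### What is new

The contribution is a direct proof of the following inequality for positive martingales:
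$$
\sum_k\int E_k|f_{k+1}-f_k|\cdot E_k|g_{k+1}-g_k|
\;\le\; 8\int\max_k\,(f_kg_k). \tag{3}
$$
The proof, Steps 1 and 2 below, consists of the Cauchy–Schwarz inequality, the inequality $2xy\le x^2+y^2$, and a summation by parts. It replaces the whole sparse domination argument. There are no stopping times, no weak-type estimates, no Calderón–Zygmund decomposition, and no prior bound for any shift or multiplier, weighted or unweighted.

With an unspecified constant, a bound for shifts by the right side of (3) already follows from sparse domination; see [4, 5]. Step 3, which passes from (3) to the weighted bound, is the standard argument of [3]. It appears in essentially this form in [13, §3.4]. We include it together with the short proof of Doob's inequality, so no cited result is used in the proof.

## 2. Proof of the Theorem

### Notation and reductions

As in [17], split $\mathcal D$ into $n$ classes according to the residue of $\log_2\ell(Q)$ modulo $n$. Let $\mathcal Q$ be a finite subset of one class. It suffices to prove that, for $f,g\ge0$,
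$$
\sum_{Q\in\mathcal Q}|Q|^{-1}\|\Delta_Q^nf\|_1\|\Delta_Q^ng\|_1
\le 32\,[w]\,\|f\|_{L^2(w)}\|g\|_{L^2(\sigma)}. \tag{4}
$$
Indeed, the left side is subadditive in each of $f$ and $g$, and $\|h_+\|+\|h_-\|\le\sqrt2\,\|h\|$ in any weighted $L^2$ space. Thus real functions cost a factor $2$. Complex functions split into four nonnegative parts and cost a factor $4$. Summing over the classes gives the factor $n$.

Let $L$ be the largest side length in $\mathcal Q$. Let $\Omega$ be the union of the finitely many dyadic cubes of side $L$ that contain a member of $\mathcal Q$. From now on all integrals and weighted norms are taken over $\Omega$. We may assume $f,g>0$ on $\Omega$, by adding $\varepsilon$ to each and letting $\varepsilon\to0$ at the end.

Say that a dyadic cube in $\Omega$ has *level $k$* if its side is $2^{-kn}L$. Choose $N$ larger than the level of every member of $\mathcal Q$. Let $E_k$ denote averaging over the cubes of level $k$, and for any function $h$ write
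$$
h_k=E_kh,\qquad D_kh=E_k|h_{k+1}-h_k| .
$$
On a cube $Q$ of level $k$ we have $D_kh=|Q|^{-1}\|\Delta_Q^nh\|_1$. Hence the left side of (4) is at most
$$
\sum_{k=0}^{N-1}\int D_kf\,D_kg .
$$
Define
$$
z_k=(f_kg_k)^{1/4},\qquad m_k=\max_{0\le j\le k}z_j,\qquad m_{-1}=0 .
$$

### Step 1. One cube

Let $u\ge0$ have mean $Eu=1$ on a probability space. By Cauchy–Schwarz,
$$
(E|u-1|)^2\le E(\sqrt u+1)^2\,E(\sqrt u-1)^2
=4(1+E\sqrt u)(1-E\sqrt u)\le 8(1-E\sqrt u).
$$
Add the same inequality for a second such function $v$, and use $\sqrt u+\sqrt v\ge2(uv)^{1/4}$. This gives
$$
2\,E|u-1|\,E|v-1|\le (E|u-1|)^2+(E|v-1|)^2\le16\bigl(1-E[(uv)^{1/4}]\bigr). \tag{5}
$$
Apply (5) on each cube of level $k$, with $u=f_{k+1}/f_k$ and $v=g_{k+1}/g_k$. Multiplying by $f_kg_k=z_k^4$, we obtain
$$
D_kf\,D_kg\le 8\,z_k^3\,(z_k-E_kz_{k+1}). \tag{6}
$$
In particular, $z_k-E_kz_{k+1}\ge0$.

### Step 2. Summation by parts

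Since $z_k-E_kz_{k+1}\ge 0$, we may increase its coefficient $z_k^3$ to $m_k^3$. Since $m_k$ is constant on the cubes of level $k$, we may then drop $E_k$ under the integral. Therefore
$$
\begin{aligned}
\sum_{k=0}^{N-1}\int z_k^3(z_k-E_kz_{k+1})
&\le\int\sum_{k=0}^{N-1}m_k^3(z_k-z_{k+1})\\
&=\int\Bigl(\sum_{k=0}^{N-1}(m_k^3-m_{k-1}^3)\,z_k-m_{N-1}^3z_N\Bigr)
\le\int m_N^4 .
\end{aligned}\tag{7}
$$
The last inequality holds because $z_k\le m_N$, while the numbers $m_k^3-m_{k-1}^3$ are nonnegative and have sum at most $m_N^3$. As $m_N^4=\max_{k\le N}f_kg_k$, (6) and (7) prove (3).

### Step 3. The weight

Put $a=\max_{k\le N}f_k/\sigma_k$ and $b=\max_{k\le N}g_k/w_k$. Doob's inequality for the measures $\sigma\,dx$ and $w\,dx$ states that
$$
\|a\|_{L^2(\sigma)}\le2\|f\|_{L^2(w)},\qquad \|b\|_{L^2(w)}\le2\|g\|_{L^2(\sigma)}. \tag{8}
$$
Since $\sigma_kw_k\le[w]$, we have $f_kg_k\le[w]\,ab$ for all $k\le N$. By Cauchy–Schwarz and $\sigma w=1$,
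$$
\int m_N^4\le[w]\int (a\sqrt\sigma)(b\sqrt w)\le4\,[w]\,\|f\|_{L^2(w)}\|g\|_{L^2(\sigma)}. \tag{9}
$$
Now (6), (7) and (9) give (4), with constant $8\cdot4=32$. $\qquad\blacksquare$

*Proof of (8), for completeness.* This is the known pathwise proof; see [1]. Let $a_k=\max_{j\le k}f_j/\sigma_j$ and $a_{-1}=0$. At each point, $a_k$ equals either $a_{k-1}$ or the minimizer $f_k/\sigma_k$ of $t\mapsto t^2\sigma_k-2tf_k$. Hence
$$
a_k^2\sigma_k-2a_kf_k\le a_{k-1}^2\sigma_k-2a_{k-1}f_k .
$$
Both $a_k$ and $a_{k-1}$ are constant on the cubes of level $k$. Integrating therefore shows that $\int(a_k^2\sigma-2a_kf)$ is nonincreasing in $k$. It vanishes for $k=-1$, so
$$
\|a\|_{L^2(\sigma)}^2\le2\int af\le2\|a\|_{L^2(\sigma)}\|f\|_{L^2(w)} .
$$
The norm of $a$ is finite because $a$ takes finitely many values. This proves the first inequality in (8), and the second is symmetric. $\qquad\blacksquare$

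## 3. Paraproducts

The other weighted estimate in [17], Proposition 8.1, concerns paraproducts and is deduced there from a theorem of Beznosova. The linear bound for paraproducts also follows from (5), (7) and (9). Write $\Delta_Q=\Delta_Q^1$ and
$$
\Pi_\varphi f=\sum_{Q\in\mathcal D}\langle f\rangle_Q\,\Delta_Q\varphi,
\qquad
\|\varphi\|_*^2=\sup_{R\in\mathcal D}\frac1{|R|}\sum_{Q\subset R}\|\Delta_Q\varphi\|_2^2 .
$$

**Proposition.** *For real or complex scalars,*
$$
\|\Pi_\varphi\|_{L^2(w)\to L^2(w)}\le32\cdot2^{d/2}\,\|\varphi\|_*\,[w].
$$

*Proof.* We bound
$$
\Lambda=\sum_{Q\in\mathcal Q}|\langle f\rangle_Q|\,|\langle\Delta_Q\varphi,g\rangle|
$$
uniformly over finite sets $\mathcal Q\subset\mathcal D$. Replace $f$ by $|f|$ and split $g$ into nonnegative parts, at the cost of a factor at most $2$. We may then assume $f,g>0$ on $\Omega$ and use the notation of Section 2 with $n=1$. All indices below run from $0$ to $N-1$.

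Let $\beta_k$ equal $\|\Delta_Q\varphi\|_\infty$ on each cube $Q$ of level $k$. Since $\langle\Delta_Q\varphi,g\rangle=\langle\Delta_Q\varphi,\Delta_Qg\rangle$ and $f_k=z_k^4/g_k$,
$$
\Lambda\le\sum_k\int\beta_kf_k\,D_kg
\le\Bigl(\sum_k\int z_k^4\beta_k^2\Bigr)^{1/2}
\Bigl(\sum_k\int z_k^4\,(D_kg/g_k)^2\Bigr)^{1/2}.
$$
The second inequality in (5) gives $z_k^4(D_kg/g_k)^2\le16z_k^3(z_k-E_kz_{k+1})$. By (7), the second sum on the right is at most $16\int m_N^4$.

For the first sum, $\Delta_Q\varphi$ is constant on the children of $Q$, so $|Q|\,\|\Delta_Q\varphi\|_\infty^2\le2^d\|\Delta_Q\varphi\|_2^2$. Thus $E_j\sum_{k\ge j}\beta_k^2\le2^d\|\varphi\|_*^2$. Using $z_k^4\le m_k^4=\sum_{j\le k}(m_j^4-m_{j-1}^4)$, we get
$$
\sum_k\int z_k^4\beta_k^2
\le\sum_j\int(m_j^4-m_{j-1}^4)\,E_j\sum_{k\ge j}\beta_k^2
\le2^d\|\varphi\|_*^2\int m_N^4 .
$$
Hence $\Lambda\le4\cdot2^{d/2}\|\varphi\|_*\int m_N^4$, and (9) finishes the proof. $\qquad\blacksquare$

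## 4. Remarks

**Why a fourth root.** The $A_2$ condition controls the product of two averages over the same cube. We therefore want a supermartingale that depends only on the product $f_kg_k$. The square root is one, but it is a martingale when $f=g$, so it cannot control the oscillation. The fourth root has enough strict concavity to give (6).

**Generality.** Steps 1–3 use only that the cubes of successive levels form nested finite partitions. They hold unchanged for any such partitions of a finite measure space into sets of positive measure, with no doubling assumption. This is why neither $d$ nor $n$ enters (4). For earlier nonhomogeneous results, see [16, 10] on martingale multipliers and [2] on shifts normalized as in (1).

**Sources of the ingredients.** The first display of Step 1 is Le Cam's classical comparison of the total variation and Hellinger distances [18, §2.4]. Products of fractional powers of positive martingales are familiar from the theory of Hellinger processes [9, Chapter IV]. Running maxima are used as coefficients in pathwise proofs of martingale inequalities, for example in [1, 20]. The inequality of Wollgast and Zorin-Kranich [20] has a product of two maxima on its right side. Inequality (3) has the maximum of the product, which is what Step 3 requires.
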